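\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\Ap}{\operatorname{Ap}}
\newcommand{\ini}{\operatorname{in}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\subjclass{20M14, 13D40, 13C40, 13F65, 14C05}
\keywords{numerical semigroup, complete intersection, free numerical semigroup, cyclotomic numerical semigroup, Hilbert series, toric ideal, toric Hilbert scheme}

\begin{document}

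\title[Hilbert series of complete intersection numerical semigroups]{Numerical semigroups with the Hilbert series of a complete intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a numerical semigroup, of any embedding dimension, is a complete intersection if and only if some graded complete intersection has the same Hilbert series. This is a weak form of the conjecture of Ciolan, Garc\'ia-S\'anchez and Moree on cyclotomic numerical semigroups. It reduces that conjecture, which we do not settle in general, to a counting condition on the exponents of the series.

We deduce that every $A$-graded complete intersection ideal of a numerical semigroup is, up to scaling, an initial ideal of its toric ideal, and we characterize free numerical semigroups by the shape of their Hilbert series. We also prove the conjecture in full when the index of each cyclotomic factor has at most two distinct prime divisors. Finally, we show that the toric Hilbert scheme of a numerical semigroup can be disconnected.
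\end{abstract}

\maketitle

\section{Introduction}

Let $\mS=\langle A\rangle$ be a numerical semigroup with minimal generating set $A=\{a_1,\dots,a_n\}$, and let $\K$ be a field. We grade $\K[\x]=\K[x_1,\dots,x_n]$ by $\deg x_i=a_i$. The \emph{toric ideal} $I_A$ is the kernel of the map $x_i\mapsto t^{a_i}$ from $\K[\x]$ onto the semigroup ring $\K[\mS]\subseteq\K[t]$. The \emph{Hilbert series} and the \emph{semigroup polynomial} of $\mS$ are
\[
H_\mS(t)=\sum_{s\in\mS}t^s,\qquad P_\mS(t)=(1-t)H_\mS(t).
\]
Background on these objects can be found in \cite{RG,St}.

The semigroup $\mS$ is a \emph{complete intersection} when $n-1$ polynomials suffice to generate $I_A$. This property does not depend on $\K$, see \cite{He}, and it was characterized by Delorme \cite{De} through what are now called gluings. The best known examples are the \emph{free} semigroups, whose generators can be ordered so that $\operatorname{lcm}(a_i,\gcd(a_{i+1},\dots,a_n))\in\langle a_{i+1},\dots,a_n\rangle$ for all $i<n$. Garc\'ia-Marco and Tatakis \cite[Theorem 4.7]{GT} proved that $\mS$ is free exactly when the initial ideal of $I_A$ for some monomial order is a complete intersection. Garc\'ia-Marco, Garc\'ia-S\'anchez, Ojeda and Tatakis \cite{GGOT} showed that all these initial ideals are complete intersections exactly when $\mS$ is free for every ordering of $A$.

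Passing to an initial ideal preserves the Hilbert series. It is therefore natural to ask how much of the complete intersection property is visible in $H_\mS$ alone. By a \emph{graded complete intersection} we mean the quotient of a polynomial ring over a field, with variables of positive degrees $a_i$, by a homogeneous regular sequence. If that sequence has degrees $b_j$, then the Hilbert series is
\begin{equation}\label{eq:product}
\frac{(1-t^{b_1})\cdots(1-t^{b_r})}{(1-t^{a_1})\cdots(1-t^{a_n})}.
\end{equation}
A numerical semigroup is called \emph{cyclotomic} if $H_\mS$ has the form \eqref{eq:product} for some positive integers $a_i,b_j$. Equivalently, $P_\mS$ is a product of cyclotomic polynomials $\Phi_d$.

\begin{conj}[Ciolan, Garc\'ia-S\'anchez and Moree \cite{CGM}]\label{conj:cyc}
Every cyclotomic numerical semigroup is a complete intersection.
\end{conj}

The conjecture holds in embedding dimension at most three and for Frobenius number at most $70$ \cite{CGM}. It also holds when $P_\mS$ has at most two irreducible factors \cite{BHM}, and under certain order conditions on the exponents \cite{CGHM}. Embedding dimension four was settled recently in \cite{Four}. For graded algebras in general the analogous statement is false: Stanley \cite{Sta} gave algebras that are not complete intersections, although they have the Hilbert series of one. It is true for Koszul algebras, by a theorem of Borz\`i and D'Al\`i \cite{BD}.

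Our main result says that Stanley's phenomenon never occurs for numerical semigroups.

\begin{thm}\label{thm:intro}
A numerical semigroup $\mS$ is a complete intersection if and only if $H_\mS$ is the Hilbert series of some graded complete intersection.
\end{thm}

Nothing is assumed about the number or the degrees of the variables of that complete intersection, and it need not be reduced or come from a degeneration of $\K[\mS]$. The theorem falls short of Conjecture \ref{conj:cyc}, because a product \eqref{eq:product} need not be realized by any regular sequence. Theorem \ref{thm:main} measures the gap exactly. If $k$ of the $a_i$ have a common factor, then cyclotomicity forces at least $k$ of the $b_j$ into the \emph{group} that they generate. We show that $\mS$ is a complete intersection if and only if the same holds with \emph{monoid} in place of group.

We now describe the contents of the paper.

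Section \ref{sec:formulas} collects the properties of the exponents in \eqref{eq:product}, and gives two examples that show the role of our hypotheses.

Section \ref{sec:main} contains the proof of Theorem \ref{thm:intro}. The idea is to replace the equations of the given complete intersection by general forms of the same degrees, and to prove that the resulting ring is $\C[\mS]$. We deduce that every complete intersection ideal of $\C[\x]$ with the Hilbert series of $I_A$ is an initial ideal of $I_A$, up to scaling the variables (Corollary \ref{cor:initial}). Corollary \ref{cor:free} then characterizes free numerical semigroups by their Hilbert series.

In Section \ref{sec:two} we prove Conjecture \ref{conj:cyc} when the index of each factor $\Phi_d$ of $P_\mS$ has at most two distinct prime divisors (Theorem \ref{thm:two}). There is no restriction on the embedding dimension or on the number of factors.

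In Section \ref{sec:conclusion} we show that, without the complete intersection hypothesis, an ideal with the Hilbert series of $I_A$ need not be connected to $I_A$ by any chain of deformations (Theorem \ref{thm:disconnected}). We close with what remains open.

\section{Product formulas}\label{sec:formulas}

We call an expression \eqref{eq:product} \emph{reduced} if no $a_i$ equals any $b_j$. Comparing lowest order terms shows that a series has at most one reduced expression, up to the order of the factors. From now on, the letters $a_i$ in such an expression are not assumed to be minimal generators, and repetitions are allowed. The two lemmas of this section are essentially known, see \cite{CGM,CGHM}.

\begin{lem}\label{lem:support}
Let $M$ be a submonoid of $\N$. If the power series expansion of a reduced expression \eqref{eq:product} is supported on $M$, then all the $a_i$ and $b_j$ belong to $M$.
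\end{lem}

\begin{proof}
Write the expression as $\prod_{s\ge1}(1-t^s)^{e_s}$. Suppose that $s$ is the least integer with $e_s\neq0$ and $s\notin M$. The product of the factors with index less than $s$ is supported on $M$. Hence the coefficient of $t^s$ in the whole product is $-e_s\ne0$, a contradiction.
\end{proof}

\begin{defn}
A \emph{product formula} for a numerical semigroup $\mS$ is an expression \eqref{eq:product} for $H_\mS$ in which every $a_i$ belongs to $\mS$.
\end{defn}

By Lemma \ref{lem:support}, the reduced expression of a cyclotomic semigroup is a product formula. Every other product formula arises from it by inserting factors $1-t^s$, with $s\in\mS\setminus\{0\}$, in both the numerator and the denominator.

\begin{lem}\label{lem:basic}
Every product formula for $\mS$ has the following properties.
\begin{itemize}
\item[(a)] The $a_i$ generate $\mS$, and every $b_j$ belongs to $\mS$.
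\item[(b)] $r=n-1$ and $b_1\cdots b_{n-1}=a_1\cdots a_n$.
\item[(c)] For every $d\ge2$ we have $\#\{j: d\mid b_j\}\ge\#\{i: d\mid a_i\}$.
\end{itemize}
\end{lem}

\begin{proof}
It suffices to prove (a) for the reduced expression $\prod_s(1-t^s)^{e_s}$. The $b_j$ lie in $\mS$ by Lemma \ref{lem:support}. If $s$ is a minimal generator, then the factors with index less than $s$ do not contribute to the coefficient of $t^s$. So $e_s=-1$, and $s$ is one of the $a_i$.

Part (b) follows from $P_\mS(1)=1$. The difference of the two sides in (c) is the order of vanishing of the polynomial $P_\mS$ at a primitive $d$th root of unity, so it is nonnegative.
\end{proof}

The first example shows that Theorem \ref{thm:intro} already fails for monomial quotients of numerical semigroup rings.

\begin{ex}
Let $R=\K[t^3,t^4,t^5]/(t^{13},t^{14})$. Its Hilbert series is
\[
1+t^3+t^4+\dots+t^{12}+t^{15}=(1+t^3+t^6)(1+t^4)(1+t^5).
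\]
This is also the Hilbert series of $\K[x,y,z]/(x^3,y^2,z^2)$, with variables of degrees $3,4,5$. However, the ideal of $R$ in $\K[x,y,z]$ has five minimal generators, of degrees $8,9,10,13$ and $14$.
\end{ex}

The second example shows that closure under addition has to enter the proof.

\begin{ex}\label{ex:nonclosed}
Give $x,y,z$ the degrees $5,6,8$. The complete intersection $\K[x,y,z]/(x^2,y^4-z^3)$ has Hilbert series
\[
\frac{(1-t^{10})(1-t^{24})}{(1-t^5)(1-t^6)(1-t^8)}=\sum_{s\in E}t^s,\qquad E=\{0,5\}+\langle 6,8\rangle .
\]
The set $E$ is cofinite in $\N$, both $10$ and $24$ lie in $\langle5,6,8\rangle$, and parts (b) and (c) of Lemma \ref{lem:basic} hold. Nevertheless $5\in E$ and $10\notin E$, so no graded domain has this Hilbert series.
\end{ex}

\section{Complete intersection and free numerical semigroups}\label{sec:main}

Fix a product formula for $\mS$. For a nonempty subset $X\subseteq\{1,\dots,n\}$ we put
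\[
\mS_X=\langle a_i: i\in X\rangle,\qquad g_X=\gcd(a_i:i\in X),\qquad B(X)=\{j: b_j\in\mS_X\}.
\]
The following statement contains Theorem \ref{thm:intro}.

\begin{thm}\label{thm:main}
For a numerical semigroup $\mS$, the following are equivalent.
\begin{itemize}
\item[(a)] $\mS$ is a complete intersection.
\item[(b)] $H_\mS$ is the Hilbert series of a graded complete intersection over some field.
\item[(c)] $\mS$ has a product formula such that $|B(X)|\ge|X|-1$ for every $X$.
\item[(d)] $\mS$ has a product formula such that $|B(X)|\ge|X|$ for every $X$ with $g_X>1$.
\end{itemize}
In this case {\rm(c)} and {\rm(d)} hold for the reduced formula, and its $a_i$ are exactly the minimal generators of $\mS$.
\end{thm}

We use freely that being a complete intersection does not depend on the presentation of a graded algebra, see \cite[Section 2.3]{BH}.

\subsection{General forms}

Grade $\C[\x]=\C[x_1,\dots,x_n]$ by $\deg x_i=a_i$, and let
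\[
\mathcal F=\C[\x]_{b_1}\times\dots\times\C[\x]_{b_{n-1}}.
\]
For $f=(f_1,\dots,f_{n-1})\in\mathcal F$, let $Z(f)\subseteq\C^n$ be the set of common zeros. It is stable under the action $\lambda\cdot z=(\lambda^{a_i}z_i)_i$ of $\C^*$. It contains the origin, and all its components have dimension at least one.

Let $T_X$ be the set of points $z\in\C^n$ whose \emph{support} $\{i:z_i\neq0\}$ equals $X$. The next dimension count is standard in the theory of weighted complete intersections, see \cite{Fl}. Divisibility conditions like Lemma \ref{lem:basic}(c) also occur in that theory \cite{PST}.

\begin{lem}\label{lem:general}
For general $f\in\mathcal F$ and every nonempty $X$, either $Z(f)\cap T_X$ is empty or
\[
1\le\dim\big(Z(f)\cap T_X\big)\le|X|-|B(X)|.
\]
\end{lem}

\begin{proof}
Let $z\in T_X$. The equation $f_j(z)=0$ is a nontrivial linear condition on $f_j$ exactly when some monomial of degree $b_j$ does not vanish at $z$, that is, when $j\in B(X)$. Hence
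\[
\{(f,z)\in\mathcal F\times T_X: z\in Z(f)\}
\]
has dimension $\dim\mathcal F+|X|-|B(X)|$. The upper bound follows by considering a general fibre of the projection to $\mathcal F$. The lower bound holds because every $\C^*$-orbit in $T_X$ is a curve.
\end{proof}

The next proposition is the heart of the argument.

\begin{prop}\label{prop:key}
Let $f\in\mathcal F$ be general, and suppose that $\dim Z(f)=1$. Let $z\in Z(f)\setminus\{0\}$ have support $X$. Then $\mS_X=\mS$, and $x_i\mapsto z_it^{a_i}$ defines an isomorphism
\[
\C[\x]/(f_1,\dots,f_{n-1})\longrightarrow\C[\mS].
\]
\end{prop}

\begin{proof}
Put $C=\C[\x]/(f_1,\dots,f_{n-1})$. As $\dim C=1$, the $f_j$ form a regular sequence. So $C$ is Cohen--Macaulay with Hilbert series $H_\mS$. In other words, $\dim C_s=1$ for $s\in\mS$, and $C_s=0$ otherwise.

Let $\varphi\colon C\to\C[t]$ be the graded map with $\varphi(x_i)=z_it^{a_i}$. Its image is $\C[\mS_X]$, and its kernel is a homogeneous prime $\mathfrak p$. Fix $i\in X$.

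\emph{Claim 1: $x_i$ is a nonzerodivisor on $C$.}
Let $h\in\mathfrak p$ be homogeneous of degree $s>0$. Since $\varphi(x_i^s)\ne0$, the element $x_i^s$ spans $C_{sa_i}$. Hence $h^{a_i}=\lambda x_i^s$ for some $\lambda\in\C$, and applying $\varphi$ gives $\lambda=0$. Thus $\mathfrak p$ is the nilradical, and so it is the only minimal prime of $C$. As $C$ is Cohen--Macaulay, $\mathfrak p$ is also its only associated prime. The claim follows because $x_i\notin\mathfrak p$.

\emph{Claim 2: every $s\in\mS$ divisible by $g_X$ belongs to $\mS_X$.}
Choose a nonzero $h\in C_s$. All large multiples of $g_X$ lie in $\mS_X$, so $s+ka_i\in\mS_X$ for some $k\in\N$. The map $\varphi$ is nonzero on the one-dimensional space $C_{s+ka_i}$, and hence injective on it. By Claim 1 we have $hx_i^k\neq0$. Therefore $\varphi(h)\ne0$, which means that $s\in\mS_X$.

\emph{Claim 3: $g_X=1$.}
Suppose that $g_X\ge2$. By Lemma \ref{lem:basic}(c), at least $|X|$ of the $b_j$ are divisible by $g_X$. They belong to $\mS$ by Lemma \ref{lem:basic}(a), and hence to $\mS_X$ by Claim 2. So $|B(X)|\ge|X|$. By Lemma \ref{lem:general} the set $Z(f)\cap T_X$ is then empty, although it contains $z$.

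Claims 2 and 3 give $\mS_X=\mS$. Thus $\varphi$ maps $C$ onto $\C[\mS]$. The two rings have the same Hilbert series, so $\varphi$ is an isomorphism onto its image.
\end{proof}

The second proposition shows that the hypothesis $\dim Z(f)=1$ can only fail because of subsets with a common factor.

\begin{prop}\label{prop:bezout}
Let $\mS\ne\N$ and $f\in\mathcal F$. If $Z(f)\cap T_X=\emptyset$ whenever $g_X>1$, then $\dim Z(f)=1$.
\end{prop}

\begin{proof}
For a closed irreducible $\C^*$-stable subset $V\subseteq\C^n$, let $H_V$ be the Hilbert series of its coordinate ring $\C[V]$, and put
\[
e(V)=\lim_{t\to1^-}(1-t)^{\dim V}H_V(t)>0.
\]
Let $W$ be an irreducible component of $Z(f)$, of dimension $k\ge1$.

We first bound $e(W)$ from above. Set $V_0=\C^n$, and choose successively an irreducible component $V_j$ of $V_{j-1}\cap\{f_j=0\}$ that contains $W$. Each $V_j$ is $\C^*$-stable, and $V_{n-1}=W$. Let $J$ be the set of indices $j$ such that $f_j$ does not vanish identically on $V_{j-1}$.

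If $j\notin J$, then $V_j=V_{j-1}$. If $j\in J$, then $\dim V_j=\dim V_{j-1}-1$, and $\C[V_j]$ is a quotient of a ring with Hilbert series $(1-t^{b_j})H_{V_{j-1}}$. In that case $e(V_j)\le b_j\,e(V_{j-1})$. It follows that $|J|=n-k$, so exactly $k-1$ indices lie outside $J$. Each $b_j$ is at least $2$, because $b_j\in\mS\neq\N$. By Lemma \ref{lem:basic}(b),
\begin{equation}\label{eq:bezout}
e(W)\le\frac{\prod_{j\in J}b_j}{a_1\cdots a_n}=\prod_{j\notin J}\frac1{b_j}\le 2^{1-k}.
\end{equation}

Next we show that $e(W)$ is an integer. All poles of $H_W$ are roots of unity. Let $\zeta$ be a root of unity of order $d\ge2$. By hypothesis, the variables $x_i$ with $d\nmid a_i$ have no common zero on $W\setminus\{0\}$. So $\C[W]$ is a finite module over the polynomial ring in these variables, and
\[
H_W(t)\prod_{d\,\nmid\,a_i}(1-t^{a_i})
\]
is a polynomial. Hence $\zeta$ is not a pole of $H_W$. It follows that $(1-t)^kH_W$ is a polynomial. Its coefficients are integers, so its value $e(W)$ at $1$ is a positive integer. Now \eqref{eq:bezout} forces $k=1$.
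\end{proof}

\subsection{The characterization}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Everything holds for $\mS=\N$, so assume that $\mS\ne\N$.

(a)$\Rightarrow$(d). Let $A=\{a_1,\dots,a_n\}$ be the minimal generating set, and let $I_A$ be generated by binomials $f_1,\dots,f_{n-1}$ of degrees $b_1,\dots,b_{n-1}$. These numbers give a product formula. It is reduced, because $x_i$ is the only monomial of degree $a_i$.

Let $X$ be a nonempty proper subset of $\{1,\dots,n\}$, and set the variables outside $X$ equal to zero. We obtain the Artinian ring $\K[\mS]/(t^{a_i}:i\notin X)$. It is presented with $|X|$ variables, and only the $f_j$ with $j\in B(X)$ can survive as equations. By Krull's height theorem, $|B(X)|\ge|X|$. For $X=\{1,\dots,n\}$ we have $g_X=1$ and $|B(X)|=n-1$. This proves (d), and also the last sentence of the theorem.

(d)$\Rightarrow$(b). Let $f\in\mathcal F$ be general. By Lemma \ref{lem:general}, it satisfies the hypothesis of Proposition \ref{prop:bezout}. So $\dim Z(f)=1$, and the $f_j$ form a regular sequence. The quotient has Hilbert series $H_\mS$.

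(b)$\Rightarrow$(c). Let $C$ be a graded complete intersection with Hilbert series $H_\mS$, and choose a minimal presentation of $C$. Each variable is nonzero in $C$, so its degree lies in $\mS$. Thus the degrees of the variables and of the equations give a product formula. We have $\dim C=1$, since $H_\mS$ has a simple pole at $1$. Setting the variables outside $X$ equal to zero gives a ring of dimension at most one, with $|X|$ variables and at most $|B(X)|$ equations. Hence $|B(X)|\ge|X|-1$.

(c)$\Rightarrow$(a). For general $f\in\mathcal F$, Lemma \ref{lem:general} gives $\dim Z(f)=1$. By Proposition \ref{prop:key}, $\C[\mS]$ is isomorphic to the complete intersection $\C[\x]/(f_1,\dots,f_{n-1})$.
\end{proof}

\subsection{Initial ideals and free numerical semigroups}

Let $A$ be the minimal generating set of $\mS$. Following Arnold \cite{Ar} and Sturmfels \cite[Chapter 10]{St}, we call a homogeneous ideal $J\subseteq\C[\x]$ \emph{$A$-graded} if $\C[\x]/J$ has Hilbert series $H_\mS$. The initial ideals $\ini_\omega(I_A)$, for weight vectors $\omega$, are examples. So are their images under the torus $(\C^*)^n$, which acts by scaling the variables. In general there are other $A$-graded ideals, see \cite[Chapter 10]{St}. We show that none of these others is a complete intersection.

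\begin{cor}\label{cor:initial}
Let $J$ be an $A$-graded ideal that is a complete intersection. Then $J=\lambda\cdot\ini_\omega(I_A)$ for some $\lambda\in(\C^*)^n$ and $\omega\in\N^n$.
\end{cor}

\begin{proof}
We may assume that $n\ge2$. Let $J$ be generated by a homogeneous regular sequence $f^0$, of degrees $b_1,\dots,b_{n-1}$, and put $N=\max_jb_j$. The regular sequences form an open subset $\Omega$ of $\mathcal F$. It contains $f^0$, so it is dense.

For $f\in\Omega$ and $s\in\mS$, the part of degree $s$ of the ideal $(f)$ is a hyperplane of $\C[\x]_s$. These hyperplanes define a morphism
\[
\psi\colon\Omega\longrightarrow\prod_{s\in\mS,\ s\le N}\mathbb P\big(\C[\x]_s^*\big).
\]
For general $f$, the support $X$ in Proposition \ref{prop:key} satisfies $\mS_X=\mS$. As $A$ is minimal, this forces $X=\{1,\dots,n\}$, and so $(f)$ is a torus translate of $I_A$. Hence $\psi(f^0)$ lies in the closure of the torus orbit of the point defined by $I_A$.

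For a linear torus action on a projective space, every point in the closure of an orbit is a translate of a limit along a one-parameter subgroup, see \cite[Chapter 3]{CLS}. Here these limits are given by the ideals $\ini_\omega(I_A)$ with $\omega\in\Z^n$. We may take $\omega\in\N^n$ after adding a multiple of $(a_1,\dots,a_n)$. Thus $J$ agrees with some $\lambda\cdot\ini_\omega(I_A)$ in all degrees up to $N$, and is therefore contained in it. The two ideals have the same Hilbert series, so they are equal.
\end{proof}

The \emph{Ap\'ery set} of a nonzero $s\in\mS$ is $\Ap(\mS,s)=\{w\in\mS:w-s\notin\mS\}$. Its generating polynomial is $(1-t^s)H_\mS(t)$. The next statement is in the spirit of Haj\'os' theorem \cite{Ha} on factorizations of a finite abelian group into arithmetic progressions.

\begin{cor}\label{cor:free}
For a numerical semigroup $\mS$, the following are equivalent.
\begin{itemize}
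\item[(a)] $\mS$ is free.
\item[(b)] The generating polynomial of some Ap\'ery set of $\mS$ is a product of polynomials of the form $1+t^a+\dots+t^{(k-1)a}$, with $a\ge1$ and $k\ge2$.
\item[(c)] $\mS$ is cyclotomic, and its reduced formula can be ordered so that $a_i$ divides $b_i$ for all $i\le n-1$.
\end{itemize}
\end{cor}

\begin{proof}
(a)$\Rightarrow$(b). For a suitable ordering of $A$, the ideal $I_A$ is generated by $n-1$ binomials of degrees $k_1a_1,\dots,k_{n-1}a_{n-1}$, see \cite[Theorem 3.4]{GGOT}. So the generating polynomial of $\Ap(\mS,a_n)$ is $\prod_{i<n}(1-t^{k_ia_i})/(1-t^{a_i})$.

(b)$\Rightarrow$(c). The hypothesis gives an expression \eqref{eq:product} for $H_\mS$ in which $a_i$ divides $b_i$ for $i<n$, while $a_n$ is unpaired. Suppose that $a_i=b_j$, and cancel these two factors. If $i=j$, a pair disappears. If $i=n$, then $a_j$ becomes the unpaired entry. Otherwise we pair $a_j$ with its multiple $b_i$. Repeating this step leads to the reduced formula.

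(c)$\Rightarrow$(a). We have $X\setminus\{n\}\subseteq B(X)$ for every $X$. By Theorem \ref{thm:main}, the $a_i$ are the minimal generators of $\mS$. Hence the monomial complete intersection
\[
J=\big(x_1^{b_1/a_1},\dots,x_{n-1}^{b_{n-1}/a_{n-1}}\big)
\]
is $A$-graded. It is fixed by the torus, so $J=\ini_\omega(I_A)$ for some $\omega\in\N^n$, by Corollary \ref{cor:initial}. Then $J$ is the initial ideal of $I_A$ for any monomial order refining $\omega$. By \cite[Theorem 4.7]{GT}, $\mS$ is free.
\end{proof}

\begin{ex}
The semigroup $\mS=\langle10,14,15,21\rangle$, which appears in \cite{GGOT}, has
\[
H_\mS=\frac{(1-t^{30})(1-t^{35})(1-t^{42})}{(1-t^{10})(1-t^{14})(1-t^{15})(1-t^{21})}.
\]
No generator divides $35$. So Corollary \ref{cor:free} shows, from the series alone, that this complete intersection is not free.
\end{ex}

\section{Cyclotomic factors with at most two primes}\label{sec:two}

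In this section we do not assume that any regular sequence exists. We first show that a suitable factor of $P_\mS$ makes $\K[\mS]$ a free module over a smaller semigroup ring. Divisibility relations of this kind between Hilbert series were considered in \cite{CGM}.

\begin{prop}\label{prop:flat}
Let $\mS$ and $\mT$ be numerical semigroups and let $g\ge1$. Suppose that $g\mT\subseteq\mS$ and that $P_\mT(t^g)$ divides $P_\mS(t)$. Put $\mS'=\mS+g\N$. Then
\[
P_\mS(t)=P_\mT(t^g)\,P_{\mS'}(t).
\]
Moreover, $\mS$ is a complete intersection if and only if both $\mT$ and $\mS'$ are.
\end{prop}

\begin{proof}
For each residue class $c$ modulo $g$, let $w_c$ be the least element of $\mS$ in that class. Put
\[
E_c=\{k\in\N: w_c+kg\in\mS\},\qquad P_c(z)=(1-z)\sum_{k\in E_c}z^k.
\]
Then $P_c$ is a polynomial with constant term $1$ and degree $1+\max(\Z\setminus E_c)$. As $\mT\subseteq E_c$, we have $\deg P_c\le\deg P_\mT$. By hypothesis, $P_\mT(t^g)$ divides
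\[
(1-t^g)H_\mS(t)=\sum_ct^{w_c}P_c(t^g).
\]
The monomials $t^{w_c}$ form a basis of $\mathbb Q[t^{\pm1}]$ over $\mathbb Q[t^{\pm g}]$, so $P_\mT$ divides every $P_c$. Comparing degrees and constant terms gives $P_c=P_\mT$, that is, $E_c=\mT$ for all $c$.

Let $W$ be the set of the $w_c$. We have shown that
\[
\mS=\bigsqcup_{w\in W}(w+g\mT),\qquad \mS'=\bigsqcup_{w\in W}(w+g\N).
\]
This gives the formula for $P_\mS$. It also shows that $\K[\mS]$ is a finite free module over $\K[g\mT]\cong\K[\mT]$.

The fibre of this extension over the homogeneous maximal ideal has basis $\{t^w:w\in W\}$. In it, $t^wt^{w'}$ equals $t^{w+w'}$ if $w+w'\in W$, and is zero otherwise. So the fibre is isomorphic to $\K[\mS']/(t^g)$. Since $t^g$ is a nonzerodivisor, this ring is a complete intersection exactly when $\K[\mS']$ is one.

By Avramov's theorem \cite{Av}, the target of a flat local homomorphism of Noetherian rings is a complete intersection if and only if the source and the closed fibre are. We apply it at the homogeneous maximal ideals.
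\end{proof}

\begin{thm}\label{thm:two}
Let $\mS$ be a numerical semigroup such that $P_\mS$ is a product of cyclotomic polynomials $\Phi_d$, where each index $d$ has at most two distinct prime divisors. Then $\mS$ is a complete intersection.
\end{thm}

The primes may vary from one factor to another.

\begin{proof}
We use induction on $\deg P_\mS$. The case $\mS=\N$ is clear, so assume that $1\notin\mS$. Write $P_\mS=\prod_{d\ge2}\Phi_d^{m_d}$ and $H_\mS=\prod_s(1-t^s)^{e_s}$. For $d\geq 2$ we have $\Phi_d=\prod_{s\mid d}(1-t^s)^{\mu(d/s)}$, where $\mu$ is the M\"obius function. Hence
\[
e_s=\sum_{d\,:\,s\mid d}m_d\,\mu(d/s)\qquad\text{for }s\ge2.
\]
Let $\chi$ be the indicator function of $\mS$. Lemmas \ref{lem:support} and \ref{lem:basic}(b) give
\[
-1=\sum_{s\ge2}\chi(s)e_s=\sum_{d}m_d\sum_{s\mid d}\mu(d/s)\chi(s).
\]
So there is an index $d$ with $m_d>0$ for which the inner sum is negative.

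Note that $\chi(s)\le\chi(s')$ whenever $s\mid s'$. If $d$ were a power of a prime $p$, the inner sum would be $\chi(d)-\chi(d/p)\ge0$. So $d$ has exactly two prime divisors $p$ and $q$, and
\[
\chi(d)-\chi(d/p)-\chi(d/q)+\chi\big(d/(pq)\big)<0.
\]
This forces both $d/p$ and $d/q$ to lie in $\mS$.

Put $g=d/(pq)$ and $\mT=\langle p,q\rangle$, so that $g\mT\subseteq\mS$. We have $P_\mT=\Phi_{pq}$. Every prime divisor of $g$ divides $pq$, so $P_\mT(t^g)=\Phi_d(t)$, which divides $P_\mS$. By Proposition \ref{prop:flat}, the semigroup $\mS'=\mS+g\N$ has polynomial $P_\mS/\Phi_d$. It is a complete intersection by induction. So is $\mT$, and Proposition \ref{prop:flat} completes the proof.
\end{proof}

\section{Conclusion / Arbitrary $A$-graded ideals}\label{sec:conclusion}

The $A$-graded ideals are the closed points of a projective scheme $\mathcal H_A$, the \emph{toric Hilbert scheme} \cite{PS,HS}. Corollary \ref{cor:initial} says that all its complete intersection points lie in the closure of the torus orbit of $I_A$. Other points may fail even to lie in the connected component of $I_A$. We deduce this from an example of Santos, whose grading group has rank six.

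\begin{thm}\label{thm:disconnected}
There is a numerical semigroup of embedding dimension $26$ whose toric Hilbert scheme is disconnected.
\end{thm}

\begin{proof}
For a configuration $\mathcal A=\{\alpha_1,\dots,\alpha_n\}\subseteq\{1\}\times\N^5$, grade $\C[\x]$ by $\deg x_i=\alpha_i$. The scheme $\mathcal H_{\mathcal A}$ parametrizes the homogeneous ideals that have codimension one in each degree $\beta\in\N\mathcal A$. Santos \cite{Sa} constructed such a configuration, with $n=26$, for which $\mathcal H_{\mathcal A}$ is disconnected.

By \cite[Proposition 3.2 and Theorem 3.6]{HS}, there is a finite set $D\subseteq\N\mathcal A$ with the following property. Restriction to the degrees in $D$ identifies $\mathcal H_{\mathcal A}$ with the scheme of families of hyperplanes $J_\beta\subseteq\C[\x]_\beta$, $\beta\in D$, such that
\[
\C[\x]_{\beta'-\beta}\,J_\beta\subseteq J_{\beta'}\qquad\text{for all }\beta,\beta'\in D.
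\]

Let $k\ge1$ bound the first coordinates of the elements of $D$. Let $Q$ be the finite set of all $v$ such that $(h,v)\in\N\mathcal A$ for some $h\le k$. Choose a linear form $\pi_0$ on $\Z^5$ with positive integer coefficients that is injective on $Q$. Take an integer $N>\max\pi_0(Q)$, and put $\pi(h,v)=Nh+\pi_0(v)$. The fibres of $\pi$ on $\N\mathcal A$ are finite, and each element with first coordinate at most $k$ is alone in its fibre.

Divide $\pi$ by the greatest common divisor of the $\pi(\alpha_i)$, and put $A=\pi(\mathcal A)$. Then $A$ is the minimal generating set of a numerical semigroup, and $|A|=26$. For $\beta\in D$, the monomials of $A$-degree $\pi(\beta)$ are exactly those of $\mathcal A$-degree $\beta$. So restriction to the degrees in $\pi(D)$ defines a morphism $\mathcal H_A\to\mathcal H_{\mathcal A}$. It suffices to prove that this morphism is surjective.

Let $E$ be the set of elements of $\N\mathcal A$ that are not lexicographically smallest in their fibre under $\pi$. Then $E+\N\mathcal A\subseteq E$ and $E\cap D=\emptyset$. Given a closed point $J$ of $\mathcal H_{\mathcal A}$, consider the ideal
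\[
J'=J+\bigoplus_{\beta\in E}\C[\x]_\beta.
\]
Each nonempty fibre of $\pi$ has exactly one element outside $E$, so $J'$ is $A$-graded. It agrees with $J$ in the degrees of $D$, and hence maps to $J$.
\end{proof}

We return to Conjecture \ref{conj:cyc}. Some of the inequalities in Theorem \ref{thm:main}(c) come for free.

\begin{prop}\label{prop:ends}
Let $\mS\neq\N$ be cyclotomic. For its reduced formula, the inequality $|B(X)|\ge|X|-1$ holds whenever $|X|\le2$ or $|X|\ge n-1$.
\end{prop}

\begin{proof}
Each $a_i$ divides some $b_j$, by Lemma \ref{lem:basic}(c). This settles $|X|\le2$, and Lemma \ref{lem:basic}(a) settles $|X|=n$. Suppose that $X$ omits only the index $i$. Then $\Ap(\mS,a_i)\subseteq\mS_X$, and the generating polynomial of this Ap\'ery set is the reduced expression $\prod_j(1-t^{b_j})/\prod_{l\in X}(1-t^{a_l})$. By Lemma \ref{lem:support}, every $b_j$ lies in $\mS_X$.
\end{proof}

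In particular, the conjecture holds when the reduced formula has at most four factors in the denominator; this also follows from \cite{Four}. By Theorem \ref{thm:main}, the whole conjecture is equivalent to a positive answer to the following question, which we have not been able to decide.

\begin{quest}
Let $\mS$ be cyclotomic, and consider its reduced formula. If $g_X>1$, then at least $|X|$ of the $b_j$ lie in $\mS\cap g_X\Z$. Must at least $|X|$ of them lie in $\mS_X$?
\end{quest}

Example \ref{ex:nonclosed}, with $X$ corresponding to $6$ and $8$, shows that the divisibility conditions alone are not enough. In Proposition \ref{prop:key} the missing step was supplied by a Cohen--Macaulay ring with Hilbert series $H_\mS$. That argument also uses that the grading group is cyclic, which suggests a second question.

\begin{quest}
Suppose that an affine semigroup ring has the same multigraded Hilbert series as some complete intersection. Must it be a complete intersection?
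\end{quest}

\end{document}
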